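\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\title{Regular Systems and Hemisystems\\ of Hermitian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular system of strength $t$ on the Hermitian variety $\cU_n$ of $\PG(n,q^2)$ is a set of generators covering all $(t-1)$-dimensional projective subspaces of $\cU_n$ equally often. By a theorem of Segre, the only non-trivial regular systems on the surface $\cU_3$ are hemisystems. For every prime power $q$ and all $n\ge 4t$, we construct a partition of the generators of $\cU_n$ into at least $q^{n-2t-1}$ regular systems of strength $t$. In the smallest case, the lines of $\cU_4$ split into $q^2-q+1$ systems of order $q+1$; no infinite family of regular systems on $\cU_4$ was known. For $n=4t+1$ our systems are as small as possible, up to a factor less than $q/(q-1)$. For $n=4t-1$ we show that every hemisystem of the Hermitian surface of $\PG(3,q^{4t-2})$ lifts to a hemisystem of strength $t$ on $\cU_n$. The method is to project the generators from a subspace defined over an extension field of odd degree.
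\end{abstract}

\section{Introduction}
Let $\cU_n$ be the non-degenerate Hermitian variety of $\PG(n,q^2)$. A set of generators of $\cU_n$ is a \emph{regular system of strength $t$ and order $m$} if every $(t-1)$-dimensional projective subspace of $\cU_n$ lies in exactly $m$ of its members. Such a set is also called a $t$-design, and a partition of all generators into such sets of equal order is called a large set. The empty set and the set of all generators are the \emph{trivial} systems, and a regular system containing half of the generators is a \emph{hemisystem}.

Segre \cite{segre} introduced regular systems in 1965, and proved that every non-trivial one on the surface $\cU_3$ is a hemisystem. Forty years passed before Cossidente and Penttila \cite{cp} found hemisystems on $\cU_3$ for all odd $q$. Further constructions are due, among others, to Bamberg, Giudici and Royle \cite{bgr}, to Bamberg, Lee, Momihara and Xiang \cite{blmx}, and to Korchm\'aros, Nagy and Speziali \cite{kns}, who used maximal curves and took the scarcity of their examples as evidence that hemisystems are rare.

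Much less is known about Segre's problem for $n\ge4$. For $t=1$ and odd $n$ there are constructions by Cossidente and Penttila \cite{cp5} and by Bayens \cite{bayens}, and further methods for $t=1$ are given by Cossidente, Marino, Pavese and Smaldore \cite{cmps}. But already for the generalized quadrangle $\cU_4$ no infinite family was known, as is pointed out in \cite[Section 3]{cmps}; examples for $q\le5$ were found by Bamberg, Devillers and Schillewaert \cite{bds}. For $t\ge2$, apart from hyperbolic quadrics, the concrete examples in classical polar spaces recorded in \cite{cmps,ksw} are finitely many designs of strength $2$. Wei{\ss} \cite{weiss} proved by a probabilistic method that polar spaces contain designs of every strength, but her blocks have small dimension compared with the rank, so they are not generators. Regular systems of order $1$ and strength $t\geq 2$ are known not to exist in most cases; see \cite{xfy} and the references there.

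Our main result solves the existence problem for every $q$ as soon as $n\ge4t$, and it does so by an explicit large set. Throughout the paper $t\ge1$, and
$$\nu_k=(q+1)(q^3+1)\cdots(q^{2k-1}+1).$$

\begin{theorem}
\label{main}
Let $q$ be a prime power, let $n\ge4t$, and put $s=\lfloor n/2\rfloor-t$. Then the generators of $\cU_n$ can be partitioned into regular systems of strength $t$ and order $\nu_s$. The number of these systems is $q^{2s+1}+1$ for odd $n$, and $(q^{2s+1}+1)/(q+1)$ for even $n$.
\end{theorem}

Taking unions, every multiple of $\nu_s$ up to the trivial bound occurs as an order. Together with \cite{segre,cp}, the case $t=1$ gives the following.

\begin{corollary}
For every $q$, the lines of $\cU_4$ can be partitioned into $q^2-q+1$ regular systems of order $q+1$. For $n\ge3$, the variety $\cU_n$ has a non-trivial regular system of strength $1$ if and only if $n\ge4$ or $q$ is odd.
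\end{corollary}

For hemisystems we can go one dimension lower. Here the Hermitian surface is the source of the construction, and any of the hemisystems in \cite{cp,bgr,blmx} may be used.

\begin{theorem}
\label{hemi}
Let $q$ be odd. Every hemisystem of the Hermitian surface of $\PG(3,q^{4t-2})$ gives rise to a hemisystem of strength $t$ on $\cU_{4t-1}$. Hemisystems of strength $t$ exist on $\cU_n$ for all odd $n\ge4t-1$, and hemisystems of strength $1$ exist on $\cU_4$.
\end{theorem}

Our last theorem measures the room left for improvement. Part (i) shows that, for $n=4t+1$, the least order of a non-empty regular system of strength $t$ lies between $(1-1/q)\nu_t$ and $\nu_t$. Part (ii) extends Segre's theorem.

\begin{theorem}
\label{limits}
\begin{itemize}
\item[\rm(i)] Every non-empty regular system of strength $t$ on $\cU_{4t+1}$ has order greater than $(1-1/q)\nu_t$.
\item[\rm(ii)] If $n$ is odd and $2t+1\le n\le3t$, then every non-trivial regular system of strength $t$ on $\cU_n$ is a hemisystem. In particular, there is none for even $q$.
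\end{itemize}
\end{theorem}

We do not decide whether non-trivial systems other than hemisystems exist for $3t<n<4t$, nor whether $\cU_4$ has a spread.

The method is as follows. Extend the field from $\mathbb F_{q^2}$ to $\mathbb F_{q^{2r}}$ with $r$ odd. Suppose that the extended variety contains a subspace $A$ which misses every generator of the original one. Projection from $A$ maps the original generators to the generators of a Hermitian variety of smaller dimension over $\mathbb F_{q^{2r}}$. If that variety is a Baer subline, then the fibres of the projection turn out to be regular systems. If it is a surface, then its hemisystems pull back to hemisystems. The strength increases as $r$ decreases, so a large subspace $A$ over a small extension is needed. We construct one of the largest dimension allowed by the Chevalley--Warning theorem.

Section \ref{back} collects the facts on generators that we use. Section \ref{proj} describes the projection and the Conditions (A) and (B) on its centre. A centre satisfying them is constructed in Section \ref{centre}. The three theorems are proved in Sections \ref{proofs} and \ref{prooflimits}.

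\section{Background on Hermitian varieties and regular systems}
\label{back}
From now on all dimensions are vector space dimensions. Let $K=\mathbb F_{q^2}$. A \emph{Hermitian space} is a $K$-space $V$ with a non-degenerate Hermitian form $h$, linear in the first argument. If $\dim V=n+1$, then the subspaces of $\cU_n$ are the totally isotropic subspaces of $V$, and the generators are the maximal ones. Let $\cG(V)$ be the set of generators. For a totally isotropic subspace $T$, let $\cG_T$ be the set of generators containing $T$. It is identified with the set of generators of the Hermitian space $T^\perp/T$. Thus a regular system of strength $t$ and order $m$ meets $\cG_T$ in $m$ elements whenever $\dim T=t$.

In the rest of this section $\dim V=2d$ with $d\ge1$. The distance between two generators is $\partial(x,y)=d-\dim(x\cap y)$; it is the distance in the dual polar graph, where $x$ and $y$ are adjacent if $\partial(x,y)=1$. A \emph{pencil} is a set $\cG_T$ with $\dim T=d-1$.

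\begin{result}[{\cite[Section 9.4]{bcn}}]
\label{dual}
\begin{itemize}
\item[\rm(i)] The unitary group is transitive on the ordered pairs of generators at any given distance.
\item[\rm(ii)] A pencil has $q+1$ members. For any generator $x$, one of them is at some distance $i$ from $x$ and the other $q$ are at distance $i+1$.
\item[\rm(iii)] For any generator $x$,
$$\sum_{y\in\cG(V)}z^{\partial(x,y)}=\prod_{i=1}^d(1+q^{2i-1}z).$$
In particular, $|\cG(V)|=\nu_d$.
\end{itemize}
\end{result}

Here (iii) is the formula for the valencies combined with the $q$-binomial theorem. The next result is needed only in Section \ref{prooflimits}.

\begin{result}[{\cite[Section 9.4]{bcn}, \cite[Section 2]{cmps}}]
\label{eigen}
The dual polar graph has real eigenspaces $W_0,\ldots,W_d$, with the decreasing eigenvalues
$$\theta_j=\frac{q(q^{2(d-j)}-1)-(q^{2j}-1)}{q^2-1}.$$
The orthogonal projectors $\Pi_j$ onto $W_j$ form a basis for the real matrices whose $(x,y)$-entry depends only on $\partial(x,y)$. The characteristic functions of the sets $\cG_T$ with $\dim T=t$ span $W_0+\cdots+W_t$.
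\end{result}

We call a real function on $\cG(V)$ \emph{balanced} if its sum over every pencil is zero. For $d=1$ this means that its $q+1$ values have sum zero. For $d=2$, the balanced functions with values $\pm1$ correspond to the hemisystems of the Hermitian surface. The following lemma is well known.

\begin{lemma}
\label{gram}
The functions $y\mapsto(-q)^{\dim(x\cap y)}$, for $x\in\cG(V)$, span the space of balanced functions. Moreover, there are vectors $e_x$ in a real Euclidean space such that $\langle e_x,e_y\rangle=(-q)^{-\partial(x,y)}$ for all generators $x,y$.
\end{lemma}
\begin{proof}
By (ii) of Result \ref{dual} these functions are balanced, so the orthogonal projector $\Pi$ onto the space of balanced functions is non-zero. It commutes with the unitary group. Hence its $(x,y)$-entry is a number $p_i$ depending only on $i=\partial(x,y)$, and $p_0>0$ since the trace is positive. The columns of $\Pi$ are balanced, which gives $p_i+qp_{i+1}=0$ for $0\le i<d$. Therefore $p_i=p_0(-q)^{-i}$. The first claim follows because the columns of $\Pi$ span its image, and the second because $\Pi$ is positive semidefinite.
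\end{proof}

\begin{lemma}
\label{vanish}
Let $T$ be a totally isotropic subspace of dimension $d-k$, and let $r$ be odd with $1\le r\le2k-1$. Then
$$\sum_{x,y\in\cG_T}(-q^r)^{-\partial(x,y)}=0.$$
\end{lemma}
\begin{proof}
Apply (iii) of Result \ref{dual} to $T^\perp/T$ with $z=-q^{-r}$. The sum equals $\nu_k\prod_{i=1}^k(1-q^{2i-1-r})$, and the factor with $i=(r+1)/2$ is zero.
\end{proof}

\section{Regular systems arising from a projection}
\label{proj}
Let $r$ be odd, $Q=q^r$ and $E=\mathbb F_{Q^2}$. For a $K$-space $U$ write $U_E=U\otimes_KE$. Since $r$ is odd, the map $a\mapsto a^Q$ of $E$ restricts to $a\mapsto a^q$ on $K$. So, if $V$ is a Hermitian space over $K$, then
$$h_E(v\otimes a,w\otimes b)=ab^Q\,h(v,w)$$
makes $V_E$ a Hermitian space over $E$. Section \ref{back} applies to Hermitian spaces over $E$, with $Q$ in place of $q$. We call an $E$-subspace $A$ of $V_E$ a \emph{centre} for $V$ if the following conditions hold.
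\begin{itemize}
\item[(A)] \emph{$A$ is totally isotropic.}
\item[(B)] \emph{$A\cap U_E=0$ for every totally isotropic subspace $U$ of $V$.}
\end{itemize}

\begin{remark}
\label{enlarge}
Let $V_0$ be a non-degenerate subspace of $V$. A centre for $V_0$ is also a centre for $V$, because $(V_0)_E\cap U_E=(V_0\cap U)_E$.
\end{remark}

Now let $\dim V=2d$, and let $A$ be a centre for $V$ of dimension $a<d$. The Hermitian space $A^\perp/A$ has dimension $2(d-a)$ over $E$. For $y\in\cG(V)$ define
$$\pi(y)=\bigl((y_E\cap A^\perp)+A\bigr)/A.$$
By (B), the subspace $y_E\cap A^\perp=(y_E+A)^\perp$ has dimension $d-a$ and meets $A$ trivially. Hence $\pi$ maps $\cG(V)$ to $\cG(A^\perp/A)$.

\begin{proposition}
\label{transfer}
With the above notation, assume that $r\le2(d-t)-1$. Then
$$\sum_{y\in\cG_T}g(\pi(y))=0$$
for every balanced function $g$ on $\cG(A^\perp/A)$ and every totally isotropic subspace $T$ of $V$ of dimension $t$.
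\end{proposition}
\begin{proof}
By Lemma \ref{gram} for $A^\perp/A$, it suffices to treat $g(z)=(-Q)^{\dim(z\cap(x/A))}$, where $x$ is a generator of $V_E$ containing $A$. As $A\subseteq x\subseteq A^\perp$, the modular law gives
$$\pi(y)\cap(x/A)=\bigl((y_E\cap x)+A\bigr)/A.$$
By (B), this space has the same dimension as $y_E\cap x$. Take the vectors of Lemma \ref{gram} for the space $V_E$. Then
$$\sum_{y\in\cG_T}g(\pi(y))=\sum_{y\in\cG_T}(-Q)^{\dim(x\cap y_E)}=(-Q)^d\,\Bigl\langle e_x,\sum_{y\in\cG_T}e_{y_E}\Bigr\rangle .$$
Extending the field does not change the distance between two generators. Therefore Lemma \ref{vanish}, with $k=d-t$, yields
$$\Bigl\|\sum_{y\in\cG_T}e_{y_E}\Bigr\|^2=\sum_{y,y'\in\cG_T}(-q^r)^{-\partial(y,y')}=0,$$
and the claim follows.
\end{proof}

\section{A centre of maximal dimension}
\label{centre}
In this section $r=2s+1$ with $s\ge1$. Our aim is the following proposition.

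\begin{proposition}
\label{exist}
For every prime power $q$, the Hermitian space $V_0$ of dimension $2r-1$ over $K$ has a centre of dimension $r-1$ over $E$.
\end{proposition}

The centre will consist of pairs of linearized polynomials of small degree. Such polynomials are a standard tool for rank metric codes since Delsarte \cite{delsarte}, and our norm condition (\ref{ab}) is similar in spirit to that of Sheekey \cite{sheekey}.

Let $\Tr$ and $\Nm$ denote the trace and the norm from $E$ to $K$. Let $\cR=E[\sigma,\sigma^{-1}]$ be the ring of skew Laurent polynomials in an indeterminate $\sigma$, with $\sigma a=a^{q^2}\sigma$ for $a\in E$. An element $P=\sum a_i\sigma^i$ of $\cR$ acts on $E$ by $P(x)=\sum a_ix^{q^{2i}}$, and products act as compositions. Every $K$-linear map $E\to E$ is given by a unique element of $\cR$ whose exponents lie between $-s$ and $s$. Put $P^\dagger=\sum\sigma^{-i}a_i^q$. Then
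\begin{equation}
\label{adjoint}
\Tr\bigl(P(y)^q\,x\bigr)=\Tr\bigl(y^q\,P^\dagger(x)\bigr)\qquad\mbox{for all } x,y\in E.
\end{equation}

\subsection{The space $V_0$}
For $\gamma\in E^*$, put $L_\gamma=\gamma+\gamma^q\sigma$ and
$$h_\gamma(x,y)=\Tr\bigl(y^qL_\gamma(x)\bigr)=\Tr(\gamma xy^q)+\Tr(\gamma yx^q)^q.$$
The second expression shows that $h_\gamma$ is a Hermitian form on the $K$-space $E$. Its radical is the kernel of $L_\gamma$, whose non-zero elements are the solutions of $x^{q^2-1}=-\gamma^{1-q}$. Solutions exist if and only if $\Nm(-\gamma^{1-q})=1$. Since $r$ is odd, this means $\Nm(\gamma)+\Nm(\gamma)^q=0$, and in that case the radical has dimension $1$.

The norm is surjective, and the trace from $K$ to $\mathbb F_q$ takes both zero and non-zero values on $K^*$. So we can fix $\alpha,\beta\in E^*$ with
\begin{equation}
\label{ab}
\Nm(\alpha)+\Nm(\alpha)^q=0,\qquad \Nm(\beta)+\Nm(\beta)^q\ne0.
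\end{equation}
Equip $E\oplus E$ with the orthogonal sum of $h_\alpha$ and $h_\beta$, and let $(V_0,h)$ be its quotient by the radical. This is a Hermitian space of dimension $2r-1$.

We identify $(V_0)_E$ with $\Hom_K(E,V_0)$, letting $v\otimes a$ be the map $x\mapsto\Tr(ax)v$. Then the product of $c\in E$ and $f$ is the map $x\mapsto f(cx)$. For a subspace $U$ of $V_0$, we have $f\in U_E$ if and only if $f(E)\subseteq U$.

Let $\mathcal P$ be the set of pairs $P=(P_1,P_2)$ of elements of $\cR$ with exponents between $0$ and $s-1$. For $P\in\mathcal P$, let $f_P(x)$ be the image of $(P_1(x),P_2(x))$ in $V_0$, and define
$$A=\{f_P\mid P\in\mathcal P\}.$$
The set $\mathcal P$ is closed under addition and under right multiplication by elements of $E$. Hence $A$ is an $E$-subspace of $(V_0)_E$.

\subsection{Condition (A)}
Let $f,f'\in\Hom_K(E,V_0)$. The sesquilinear form $\Tr(y^qx)$ on $E$ is non-degenerate, so there is a unique $M_{f,f'}=\sum_{j=-s}^sm_j\sigma^j\in\cR$ such that
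$$h\bigl(f(x),f'(y)\bigr)=\Tr\bigl(y^qM_{f,f'}(x)\bigr)\qquad\mbox{for all } x,y\in E.$$

\begin{lemma}
\label{coeff}
With this notation, $h_E(f,f')=m_{-s}^{\,q^{2s}}$.
\end{lemma}
\begin{proof}
Both sides are additive in $f$ and in $f'$, so we may take $f=v\otimes a$ and $f'=w\otimes b$. Then $h(f(x),f'(y))=\Tr(ax)\Tr(b^qy^q)h(v,w)$, whence $M_{f,f'}(x)=h(v,w)b^q\,\Tr(ax)$. Thus $m_{-s}=h(v,w)b^qa^{q^{-2s}}$. As $h(v,w)\in K$ and $q^{2s+1}=Q$, its $q^{2s}$-th power is $ab^Qh(v,w)$.
\end{proof}

\begin{lemma}
\label{condA}
The subspace $A$ satisfies Condition {\rm(A)}.
\end{lemma}
\begin{proof}
Let $P,P'\in\mathcal P$. The exponents of $(P_1')^\dagger L_\alpha P_1+(P_2')^\dagger L_\beta P_2$ lie between $1-s$ and $s$. From (\ref{adjoint}) and the uniqueness of $M_{f,f'}$, we obtain the equality
\begin{equation}
\label{M}
M_{f_P,f_{P'}}=(P_1')^\dagger L_\alpha P_1+(P_2')^\dagger L_\beta P_2
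\end{equation}
in $\cR$. The coefficient of $\sigma^{-s}$ is zero, so $h_E(f_P,f_{P'})=0$ by Lemma \ref{coeff}.
\end{proof}

\subsection{Condition (B)}
The next lemma is the key step. The determinant in its proof is the usual reduced norm of a cyclic algebra.

\begin{lemma}
\label{aniso}
If $P_1,P_2\in\cR$ and $P_1^\dagger L_\alpha P_1+P_2^\dagger L_\beta P_2=0$, then $P_1=P_2=0$.
\end{lemma}
\begin{proof}
Let $Z$ be an indeterminate. For $a\in E$, consider the following $r\times r$ matrices over the commutative ring $E[Z,Z^{-1}]$:
$$\rho(a)=\mathrm{diag}\bigl(a,a^{q^2},\ldots,a^{q^{2(r-1)}}\bigr),\qquad
S(Z)=\begin{pmatrix}0&I_{r-1}\\ Z&0\end{pmatrix}.$$
We have $S(Z)\rho(a)=\rho(a^{q^2})S(Z)$, and $S(Z)^{-1}$ is the transpose of $S(Z^{-1})$. Thus $\rho$ extends to a ring homomorphism on $\cR$ with $\rho(\sigma)=S(Z)$. The map $D(P)=\det\rho(P)$ is multiplicative, and $D(\sigma)=Z$.

We first show that $D(P)\ne0$ for $P\ne0$. Write $P=P_0\sigma^l$, where $P_0=a_0+a_1\sigma+\cdots$ and $a_0\ne0$. The entries of $\rho(P_0)$ are polynomials in $Z$. At $Z=0$ this matrix is upper triangular with determinant $\Nm(a_0)\neq0$, which proves the claim. So for $P\ne0$ we may define $\mu(P)$ as the order of vanishing of $D(P)$ at $Z=1$. A product of non-zero elements is non-zero, $\mu$ is additive on such products, and $\mu(-P)=\mu(P)$.

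For $P=\sum a_i\sigma^i$, the matrix $\rho(P^\dagger)$ is the transpose of $\sum\rho(a_i^q)S(Z^{-1})^i$. Hence $D(P^\dagger)$ arises from $D(P)$ by raising the coefficients to the $q$-th power and replacing $Z$ by $Z^{-1}$. This automorphism of $E[Z,Z^{-1}]$ preserves the ideal $(Z-1)$. Therefore $\mu(P^\dagger)=\mu(P)$.

Only the identity and one $r$-cycle contribute to the determinant of $\rho(L_\gamma)$. Since $r$ is odd,
$$D(L_\gamma)=\Nm(\gamma)+\Nm(\gamma)^qZ.$$
By (\ref{ab}), $\mu(L_\alpha)=1$ and $\mu(L_\beta)=0$.

Now suppose that $P_1^\dagger L_\alpha P_1=-P_2^\dagger L_\beta P_2$. If one of $P_1,P_2$ is non-zero, then so is the other. Applying $\mu$ gives $2\mu(P_1)+1=2\mu(P_2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Condition (A) is Lemma \ref{condA}. Suppose that $f_P\in U_E$ for a totally isotropic subspace $U$ of $V_0$. Then $h(f_P(x),f_P(y))=0$ for all $x,y\in E$, that is, $M_{f_P,f_P}=0$. By (\ref{M}) and Lemma \ref{aniso}, $P=(0,0)$. This proves Condition (B). The case $U=0$ shows that the additive map $P\mapsto f_P$ is injective. Hence $|A|=|E|^{2s}$ and $\dim A=2s=r-1$.
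\end{proof}

\begin{remark}
No Hermitian space has a centre over $E$ of dimension $a\geq r$. Indeed, the Hermitian forms on the $K$-space $E$ form an $\mathbb F_q$-space of dimension $r^2$. By Lemma \ref{coeff}, which holds for any Hermitian space, the coefficient $m_{-s}$ takes at least $q^r$ values on it. So the forms with $m_{-s}=0$ make up a subspace of dimension at most $r^2-r$. For $f$ in a totally isotropic subspace of dimension $a$, the vanishing of the form $h(f(x),f(y))$ is therefore a system of at most $r^2-r$ homogeneous quadratic equations in $2ra$ unknowns over $\mathbb F_q$. If $a\ge r$, the Chevalley--Warning theorem gives a non-zero solution, which violates (B).
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{hemi}}
\label{proofs}
We keep the notation $r=2s+1$, $Q=q^r$, $V_0$ and $A$ of Section \ref{centre}.

\subsection{Case $n=4t+1$}
\label{odd}
Here $s=t$. Let $V$ be the orthogonal sum of $V_0$ and a space $\langle v_0\rangle$ with $h(v_0,v_0)=1$. Then $\dim V=2r=n+1$, and $A$ is a centre for $V$ by Remark \ref{enlarge}. The space $A^\perp/A$ has dimension $2$, so it has $Q+1$ generators, namely its isotropic points.

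Let $z$ be one of them. The characteristic function of $z$ minus the constant $1/(Q+1)$ is balanced. With $d=r$ we have $2(d-t)-1=r$, so Proposition \ref{transfer} applies. For every totally isotropic $t$-space $T$ it gives
\begin{equation}
\label{fibre}
|\pi^{-1}(z)\cap\cG_T|=\frac{|\cG_T|}{Q+1}=\frac{\nu_{t+1}}{q^{2t+1}+1}=\nu_t.
\end{equation}
Thus the $Q+1$ fibres of $\pi$ are regular systems of strength $t$ and order $\nu_t$.

\subsection{Case $n=4t$}
\label{even}
Again $s=t$, and now $\dim V_0=n+1$. Let $V$ and $\pi$ be as in Subsection \ref{odd}. Let $\mathfrak C$ be the group of order $q+1$ consisting of the isometries of $V$ which fix $V_0$ pointwise and send $v_0$ to $\zeta v_0$, where $\zeta^{q+1}=1$. It fixes $A$ pointwise, so it acts on $A^\perp/A$ and commutes with $\pi$.

The space $A^\perp/A$ has an orthogonal basis represented by $u$ and $v_0$, where $u\in(V_0)_E$. Its isotropic points have the form $\langle u+\xi v_0\rangle$ with $\xi\ne0$. Hence $\mathfrak C$ acts freely on them, with $(Q+1)/(q+1)$ orbits.

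Let $w\in\cG(V_0)$, so that $\dim w=r-1$. The same argument in the $2$-dimensional $K$-space $w^\perp/w$ shows that the $q+1$ generators of $V$ through $w$ form a single $\mathfrak C$-orbit. Consequently $\pi$ maps them bijectively onto a $\mathfrak C$-orbit $O(w)$ of isotropic points of $A^\perp/A$. Conversely, every generator $y$ of $V$ contains exactly one generator of $V_0$, namely $y\cap V_0$.

Fix an orbit $O$ and a point $z\in O$. By the above, $y\mapsto y\cap V_0$ is a bijection from $\pi^{-1}(z)$ onto $\{w\in\cG(V_0)\mid O(w)=O\}$. A subspace $T$ of $V_0$ lies in $y$ if and only if it lies in $y\cap V_0$. So, by (\ref{fibre}), the latter set is a regular system of strength $t$ and order $\nu_t$ on $\cU_n$. As $O$ varies, these systems partition $\cG(V_0)$.

\subsection{The general case}
Let $n\ge4t$ and $s=\lfloor n/2\rfloor-t$. Then $s\ge t$, and $n'=n+2(s-t)$ equals $4s$ or $4s+1$ according as $n$ is even or odd. By Subsections \ref{odd} and \ref{even}, the generators of $\cU_{n'}$ can be partitioned into regular systems of strength $s$ and order $\nu_s$, and their number is the one stated in Theorem \ref{main}.

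Fix a totally isotropic subspace $J$ of dimension $s-t$ in the underlying space of $\cU_{n'}$. The Hermitian space $J^\perp/J$ has dimension $n+1$. Its generators are the members of $\cG_J$, and its totally isotropic $t$-spaces correspond to the totally isotropic $s$-spaces through $J$. Intersecting each system with $\cG_J$ therefore gives the required partition for $\cU_n$. This proves Theorem \ref{main}.\qed

\subsection{Hemisystems}
We now prove Theorem \ref{hemi}, so $q$ is odd.

Let $n=4t-1$. For $t=1$ there is nothing to lift. For $t\ge2$ take $s=t-1$, so that $r=2t-1$ and $E=\mathbb F_{q^{4t-2}}$. Let $V$ be the orthogonal sum of $V_0$ and a Hermitian space of dimension $3$. Then $\dim V=2r+2=n+1$, and $A$ is a centre for $V$. The space $A^\perp/A$ has dimension $4$, so it defines the Hermitian surface of $\PG(3,q^{4t-2})$. Let $\mathcal H$ be a hemisystem of this surface; one exists by \cite{cp}. The function equal to $1$ on $\mathcal H$ and to $-1$ elsewhere is balanced. With $d=2t$ we have $2(d-t)-1=r$. By Proposition \ref{transfer}, $\pi^{-1}(\mathcal H)$ contains exactly half of $\cG_T$ for every totally isotropic $t$-space $T$, as required.

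If $n$ is odd and $n\ge4t+1$, then the number of systems in Theorem \ref{main} is even. The union of any half of them is a hemisystem of strength $t$.

For $n=4$ we glue together hemisystems of hyperplane sections, as was done for $Q(4,q)$ in \cite[Section 6]{blp}. Fix a point $\langle x\rangle$ of $\cU_4$. The generators through it are the points of a Hermitian curve in $x^\perp/\langle x\rangle$. Partition this curve into blocks of $q+1$ collinear points, using the secants through a non-isotropic point together with the polar line of that point.

A block $b$ spans a subspace $\Sigma_b=\langle x,v\rangle^\perp$, where $v\in x^\perp$ is non-isotropic. The hyperplanes through $\Sigma_b$ other than $x^\perp$ are $H_{b,c}=(v+cx)^\perp$ with $c\in K$, and each of them cuts out a Hermitian surface. Choose a balanced function $g_{b,0}$ with values $\pm1$ on $\cG(H_{b,0})$. By Witt's theorem, some isometry fixes $\Sigma_b$ pointwise and sends $v$ to $v+cx$. It carries $g_{b,0}$ to a function $g_{b,c}$ on $\cG(H_{b,c})$ which agrees with $g_{b,0}$ on $b$. Extend these functions by zero. As $|K|$ is odd, there are signs $\varepsilon_c=\pm1$ with $\sum_c\varepsilon_c=1$. Put
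$$g=\sum_b\sum_{c\in K}\varepsilon_c\,g_{b,c}.$$
Each summand, and hence $g$, has sum zero over the generators through any point of $\cU_4$.

A generator through $x$ lies in $H_{b,c}$ if and only if it belongs to $b$, and then $g$ agrees on it with $g_{b,0}$. Any other generator meets $x^\perp$ in a point of exactly one $\Sigma_b$, so it lies in exactly one $H_{b,c}$. Thus $g$ has values $\pm1$, and $g^{-1}(1)$ is a hemisystem. This proves Theorem \ref{hemi}.\qed

\begin{remark}
Fix $t$ and an odd $n\ge4t+1$, and put $N=q^{n-2t}+1$. We have obtained $\binom{N}{N/2}$ distinct hemisystems of strength $t$, while the order of the collineation group of $\cU_n$ is bounded by a polynomial in $q$. So, as $q\to\infty$ through odd prime powers, there are at least $2^{(1-o(1))q^{n-2t}}$ pairwise inequivalent ones.
\end{remark}

\section{Proof of Theorem \ref{limits}}
\label{prooflimits}
Let $n=2d-1$ and $k=d-t\geq1$. Take a regular system of strength $t$ and order $m>0$, with characteristic function $\chi$. Put $\delta=m/\nu_k$ and $f=\chi-\delta$. The sum of $f$ over $\cG_T$ vanishes whenever $\dim T=t$. By Result \ref{eigen}, $f\in W_{t+1}+\cdots+W_d$. In particular $f$ has sum zero, so the system has $\delta\nu_d$ members and
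\begin{equation}
\label{moments}
\sum_yf(y)^2=\nu_d\,\delta(1-\delta),\qquad \sum_yf(y)^3=\nu_d\,\delta(1-\delta)(1-2\delta).
\end{equation}

Part (i) follows from the argument of the Delsarte--Hoffman ratio bound. If $B$ is the adjacency matrix of the dual polar graph, then
$$0\le\chi^{\mathsf T}B\chi\le\nu_d\bigl(\delta^2\theta_0+\delta(1-\delta)\theta_{t+1}\bigr).$$
For $n=4t+1$ we have $d=2t+1$, $\theta_0=q(q^{2d}-1)/(q^2-1)$ and $\theta_{t+1}=-(q^d+1)/(q+1)$. Hence
$$\delta\ge\frac{-\theta_{t+1}}{\theta_0-\theta_{t+1}}=\frac{q-1}{q^{d+1}-1},$$
and therefore $m=\delta(q^d+1)\nu_t>(1-1/q)\nu_t$.

For (ii) we show that the third moment in (\ref{moments}) vanishes. This is an instance of the principle on vanishing Krein parameters formulated by Bamberg and Lansdown \cite{bl}; the case $k=1$ is due to Segre \cite{segre} and Vanhove \cite{vanhove}.

Take the vectors $e_y$ of Lemma \ref{gram}. For odd $r$, let $G_r$ be the Gram matrix of the tensor powers $e_y^{\otimes r}$. Its entries are $(-q^r)^{-\partial(x,y)}$. By Lemma \ref{vanish}, for every totally isotropic subspace $T$,
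\begin{equation}
\label{tensor}
\sum_{y\in\cG_T}e_y^{\otimes r}=0\qquad\mbox{if $r$ is odd and $1\le r\le2(d-\dim T)-1$.}
\end{equation}
With $\dim T=t$, this and Result \ref{eigen} show that $G_1,G_3,\ldots,G_{2k-1}$ lie in the span of $\Pi_{t+1},\ldots,\Pi_d$. These $k$ matrices are linearly independent, by the Vandermonde determinant of the numbers $-q^{-r}$. So they form a basis of that span, and $f$ is a linear combination of their columns.

It follows that $f^3$ is a linear combination of functions $y\mapsto\langle u,e_y^{\otimes R}\rangle$, where $R$ is a sum of three odd numbers not exceeding $2k-1$. Thus $R$ is odd, and the hypothesis $n\le3t$ gives
$$R\le3(2k-1)=3(n-2t)\le n=2d-1.$$
Now (\ref{tensor}) with $T=0$ yields $\sum_yf(y)^3=0$. By (\ref{moments}), a non-trivial system has $\delta=1/2$. Since $\nu_k$ is odd for even $q$, this requires $q$ to be odd.\qed

\end{document}
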